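\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tJ}{\tilde{J}}
\newcommand{\tsig}{\tilde{\sigma}}

\title{A Short Proof of the Stability of\\ Current Density Impedance Imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lopez and Moradifam proved that, in dimensions two and three, a conductivity depends H\"older continuously on the magnitude of one interior current density. We derive their theorem from three integrations by parts. The argument works in every dimension, raises the exponent from $1/4$ to $1/3$, and uses only one derivative of the conductivity. On Lipschitz domains it needs none of their hypotheses on the level sets of the voltage.
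\end{abstract}

\section{Introduction}

Boundary measurements determine the electrical conductivity of a body only in a very unstable way \cite{Man}. Current Density Impedance Imaging (CDII) avoids this obstacle by using an interior quantity, the magnitude of one current density, which magnetic resonance makes accessible \cite{Joy}. Nachman, Tamasan and Timonov \cite{NTT} showed that this quantity and the applied voltage determine the conductivity. Our subject is the quantitative form of their result.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set whose boundary is connected. A conductivity $\sigma$ and a boundary voltage $f$ produce a voltage $u$, the weak solution of
\begin{equation}\label{PDE}
\nabla\cdot(\sigma\nabla u)=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=f.
\end{equation}
The current density is $J=-\sigma\nabla u$, and the measured quantity is $a=|J|$. A second conductivity $\tsig$ produces $\tu$, $\tJ$ and $\ta$ from the same $f$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For nearby conductivities, Montalto and Stefanov obtained the following estimate by linearization.

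\begin{theorem}[\cite{MS}]
Let $\Omega$ be smooth and simply connected, let $\sigma>0$ and $f$ be smooth, and suppose that $\nabla u\ne0$ on $\overline\Omega$. Given $0<\theta<1$, there is $s>0$ such that
\[
\|\sigma-\tsig\|_2\le C\|a-\ta\|_2^{\theta}
\]
for all $\tsig$ in a bounded subset of $H^s(\Omega)$ which are close enough to $\sigma$ in $C^2(\overline\Omega)$.
\end{theorem}

Montalto and Tamasan \cite{MT} then proved estimates in terms of derivatives of one component of $J-\tJ$, for conductivities that agree on the boundary. Lopez and Moradifam \cite{LM} returned to the data $|J|$ and removed the assumption that $\sigma$ and $\tsig$ are close. They work in the following class.

\begin{definition}\label{admissible}
Let $\sigma_0,\sigma_1,m,M$ be given positive numbers. A solution $u\in C^1(\overline\Omega)$ of \eqref{PDE}, with $\sigma\in C(\Omega)$, is called admissible if
\[
\sigma_0\le\sigma\le\sigma_1\quad\text{and}\quad m\le\sigma|\nabla u|\le M\quad\text{in }\Omega.
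\]
\end{definition}

\begin{theorem}[{\cite[Theorems 4.6 and 4.7]{LM}}]\label{LMtheorem}
Let $n\in\{2,3\}$. Let $u,\tu$ be admissible and equal on $\partial\Omega$, with $\|\sigma\|_{C^2(\overline\Omega)},\|\tsig\|_{C^2(\overline\Omega)}\le\sigma_2$. Assume the following.
\begin{itemize}
\item[(i)] If $n=2$, the level sets of $u$ have length at most $L_M$.
\item[(ii)] If $n=3$, almost every level surface $\{u=t\}$ carries a $C^1$ function $g_t$ with $0<c_g\le|\nabla g_t|\le C_g$, and the components of the level sets of $g_t$ are $C^1$ curves of length at most $L_M$ which reach $\partial\Omega$.
\item[(iii)] The level sets of $u$ are well structured in the sense of \cite[Definition 4.2]{LM}.
\end{itemize}
Then, with $C$ independent of $\tsig$,
\begin{equation}\label{quarter}
\|\sigma-\tsig\|_1\le C\|a-\ta\|_\infty^{1/4}.
\end{equation}
\end{theorem}

Condition (iii) controls how the curves in (i) and (ii) vary from point to point; we shall never use it. The proof in \cite{LM} starts from the duality theory of least gradient problems, writes $u-\tu$ as an integral along a curve, and differentiates this integral as the curve moves. The result is estimated by means of $H^3$ regularity and the Gagliardo--Nirenberg inequality. The recent extensions to $p$-area minimizers \cite{MO1,MO2} follow the same scheme.

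In this paper we prove the stronger inequality
\begin{equation}\label{third}
\|\sigma-\tsig\|_2\le C\|a-\ta\|_2^{1/3}
\end{equation}
for all $n\ge2$, assuming only admissibility and a bound on $\nabla\sigma$ and $\nabla\tsig$ (Theorem \ref{main}). With $w=u-\tu$, the proof is the chain
\begin{equation}\label{chain}
\|\nabla w\|_2^4\ \le\ C\|w\|_1^2\ \le\ C\|\nabla u\wedge\nabla\tu\|_2^2\ \le\ C\|a-\ta\|_2\|\nabla w\|_2,
\end{equation}
in which each inequality comes from an integration by parts. We take $\partial\Omega$ to be Lipschitz, as the proof in \cite{LM} does (see Theorem 2.2 there). Under (i) or (ii) this too can be dropped (Remark \ref{rough}), so Theorem \ref{LMtheorem} is recovered exactly as stated.

Several ingredients have antecedents. The order of the steps (level sets, voltage, gradient, conductivity) is that of \cite{LM}. The last inequality in \eqref{chain} sharpens \cite[Lemma 2.4]{LM}, which in turn quantifies the uniqueness argument of \cite{NTT}. The middle one is a Poincar\'e inequality along level sets; such inequalities were obtained in \cite{MS,MT} by local coordinates and compactness, and in \cite{LM} by the coarea formula. We obtain it instead from a vector potential of $J$. The principle behind this, that an exact form which is positive on the leaves of a foliation prevents them from closing up, is familiar from Sullivan's work \cite{Sul}. A vector potential of the current was also used by Qiu and Zheng \cite{QZ} to prove stability in a different problem, where the whole field is known. What we add is this use of the potential, and the observation that the first inequality in \eqref{chain} replaces all of the differentiation along curves, higher regularity and interpolation.

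Sections 2, 3 and 4 establish the three inequalities in \eqref{chain}, from right to left. The main theorem is deduced at the end of Section 4.

\section{Stability of level sets}

We first show that the level sets of $u$ and $\tu$ are nearly tangent when $a$ is close to $\ta$. From now on $u$ and $\tu$ are admissible and equal on $\partial\Omega$, so that
\[
w:=u-\tu\in H^1_0(\Omega),\qquad \frac{m}{\sigma_1}\le|\nabla u|,|\nabla\tu|\le\frac{M}{\sigma_0}.
\]
For $p,q\in\R^n$ we put $p\wedge q=(p_iq_j-p_jq_i)_{i<j}$, and recall Lagrange's identity $|p\wedge q|^2=|p|^2|q|^2-(p\cdot q)^2$.

\begin{theorem}\label{angle}
We have
\[
\|\nabla u\wedge\nabla\tu\|_2^2\le\frac{M^2}{\sigma_0^3}\,\|a-\ta\|_2\,\|\nabla w\|_2.
\]
\end{theorem}

\begin{proof}
Let $Q=|\nabla u||\nabla\tu|-\nabla u\cdot\nabla\tu\ge0$. Since $a=\sigma|\nabla u|$ and $\ta=\tsig|\nabla\tu|$, expanding both sides shows that
\[
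(\sigma\nabla u-\tsig\nabla\tu)\cdot\nabla w=(\sigma+\tsig)Q+(a-\ta)\big(|\nabla u|-|\nabla\tu|\big).
\]
The left side has integral zero, because both currents are divergence free and $w\in H_0^1(\Omega)$. Hence
\[
2\sigma_0\int_\Omega Q\,dx\le\int_\Omega|a-\ta|\,|\nabla w|\,dx\le\|a-\ta\|_2\|\nabla w\|_2.
\]
Finally, $|\nabla u\wedge\nabla\tu|^2=\big(|\nabla u||\nabla\tu|+\nabla u\cdot\nabla\tu\big)Q\le2(M/\sigma_0)^2Q$.
\end{proof}

\section{$L^1$ stability of the voltage}

In this section we pass from the level sets to the voltage itself. We use the classical fact that a divergence free field has a stream function when $n=2$, and is a curl when $n=3$, provided that $\partial\Omega$ is connected \cite[Chapter I, Section 3]{GR}. For completeness we include the standard proof, written for general $n$.

\begin{lemma}\label{potential}
Let $\partial\Omega$ be connected and Lipschitz, and let $J\in L^2(\Omega)^n$ be divergence free. There is an antisymmetric matrix field $A$ with $\|A\|_2\le C(\Omega)\|J\|_2$ such that $J_i=\sum_j\partial_jA_{ij}$ in the sense of distributions in $\Omega$.
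\end{lemma}

\begin{proof}
Take an open ball $B\supset\overline\Omega$. The Lipschitz open set $D=B\setminus\overline\Omega$ is connected, since $\partial\Omega$ is. Let $E\colon H^1(D)\to H^1(B)$ be a bounded linear extension operator. By the Poincar\'e inequality on $D$ and the Riesz representation theorem, there is $V\in L^2(D)^n$ with $\|V\|_{L^2(D)}\le C(\Omega)\|J\|_2$ such that
\[
\int_DV\cdot\nabla\varphi\,dx=-\int_\Omega J\cdot\nabla E\varphi\,dx
\quad\text{for all }\varphi\in H^1(D)\text{ of mean zero}.
\]
Extend $J$ by $V$ in $D$ and by zero outside $B$. Given $\psi\in C^\infty(\R^n)$, subtract a constant so that $\varphi=\psi|_D$ has mean zero. Then $\psi-E\varphi$ vanishes in $D$, so it belongs to $H^1_0(\Omega)$, and
\[
\int_{\R^n}J\cdot\nabla\psi\,dx=\int_\Omega J\cdot\nabla(\psi-E\varphi)\,dx=0.
\]
Thus the extended field is divergence free in $\R^n$. If $\Phi$ is the fundamental solution of $\Delta$, then $N=\Phi*J$ satisfies $\Delta N=J$ and $\nabla\cdot N=0$, and we take $A_{ij}=\partial_jN_i-\partial_iN_j$. The bound on $A$ follows from Young's inequality, because $\nabla\Phi$ is locally integrable.
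\end{proof}

\begin{theorem}\label{poincare}
If $\partial\Omega$ is connected and Lipschitz, then
\begin{equation}\label{L1}
\|w\|_1\le C\|\nabla u\wedge\nabla\tu\|_2,
\end{equation}
where $C=C(\Omega,m,M,\sigma_1)$.
\end{theorem}

\begin{proof}
Let $A$ be the potential of $J=-\sigma\nabla u$, and let $v\in C_c^\infty(\Omega)$. The $L^2$ vector field
\[
X_i=\sum_j\partial_j(vA_{ij})=-v\sigma\,\partial_iu+\sum_jA_{ij}\,\partial_jv
\]
has compact support in $\Omega$, and it is divergence free because $A$ is antisymmetric. Therefore $\int_\Omega X\cdot\nabla u\,dx=0$, that is,
\begin{equation}\label{identity}
\int_\Omega v\,\sigma|\nabla u|^2\,dx=\int_\Omega\sum_{i<j}A_{ij}\,(\nabla u\wedge\nabla v)_{ij}\,dx.
\end{equation}
As $A\in L^2$ and $\nabla u$ is bounded, \eqref{identity} extends by density to all $v\in H^1_0(\Omega)$. Choose $v=|w|$. Almost everywhere we have $|\nabla u\wedge\nabla v|=|\nabla u\wedge\nabla w|=|\nabla u\wedge\nabla\tu|$ and $\sigma|\nabla u|^2\ge m^2/\sigma_1$. Hence
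\[
\frac{m^2}{\sigma_1}\|w\|_1\le\|A\|_2\|\nabla u\wedge\nabla\tu\|_2\le C(\Omega)M\|\nabla u\wedge\nabla\tu\|_2.\qedhere
\]
\end{proof}

\section{$H^1$ stability of the voltage and the main theorem}

It remains to control the gradient of $w$. The point is that \eqref{PDE} can be written as $-\Delta u=\nabla\sigma\cdot\nabla u/\sigma$, so that $\Delta w$ is bounded.

\begin{lemma}\label{energy}
If $\sigma,\tsig\in W^{1,\infty}(\Omega)$ and $|\nabla\sigma|,|\nabla\tsig|\le\sigma_2$, then
\[
\|\nabla w\|_2^2\le\frac{2M\sigma_2}{\sigma_0^2}\,\|w\|_1.
\]
\end{lemma}

\begin{proof}
The functions $w/\sigma$ and $w/\tsig$ belong to $H^1_0(\Omega)$. Test the equation for $u$ with the first, test the equation for $\tu$ with the second, and subtract. This gives
\[
\int_\Omega|\nabla w|^2\,dx=\int_\Omega w\left(\frac{\nabla\sigma\cdot\nabla u}{\sigma}-\frac{\nabla\tsig\cdot\nabla\tu}{\tsig}\right)dx,
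\]
and each fraction is at most $M\sigma_2/\sigma_0^2$ in absolute value.
\end{proof}

The main theorem follows by combining the three estimates.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set with connected Lipschitz boundary. Let $u,\tu$ be admissible and equal on $\partial\Omega$, with conductivities $\sigma,\tsig\in W^{1,\infty}(\Omega)$ satisfying $|\nabla\sigma|,|\nabla\tsig|\le\sigma_2$. Then
\[
\|\nabla u-\nabla\tu\|_2+\|\sigma-\tsig\|_2\le C\,\big\||J|-|\tJ|\big\|_2^{1/3},
\]
and in particular
\[
\|\sigma-\tsig\|_1\le C\,\big\||J|-|\tJ|\big\|_\infty^{1/4},
\]
where $C$ depends only on $\Omega,m,M,\sigma_0,\sigma_1,\sigma_2$.
\end{theorem}

\begin{proof}
Lemma \ref{energy}, Theorem \ref{poincare} and Theorem \ref{angle}, in this order, give
\[
\|\nabla w\|_2^4\le C\|w\|_1^2\le C\|\nabla u\wedge\nabla\tu\|_2^2\le C\|a-\ta\|_2\|\nabla w\|_2.
\]
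Hence $\|\nabla w\|_2\le C\|a-\ta\|_2^{1/3}$. Next, the identity
\[
(\sigma-\tsig)|\nabla u|=a-\ta+\tsig\big(|\nabla\tu|-|\nabla u|\big)
\]
and the bound $|a-\ta|\le M$ show that
\[
\frac{m}{\sigma_1}\|\sigma-\tsig\|_2\le\|a-\ta\|_2+\sigma_1\|\nabla w\|_2\le C\|a-\ta\|_2^{1/3}.
\]
The last assertion follows from $\|\sigma-\tsig\|_1\le|\Omega|^{1/2}\|\sigma-\tsig\|_2$ and
\[
\|a-\ta\|_2^{1/3}\le|\Omega|^{1/6}M^{1/12}\|a-\ta\|_\infty^{1/4}.\qedhere
\]
\end{proof}

\begin{remark}[Boundaries that are not Lipschitz]\label{rough}
Under hypothesis (i) or (ii) of Theorem \ref{LMtheorem}, the estimates \eqref{quarter} and \eqref{third} hold with no regularity of the connected set $\partial\Omega$, and with $C$ depending also on $L_M,c_g,C_g$. Indeed, $w$ still lies in $H^1_0(\Omega)$, being the limit of the compactly supported functions $(|w|-\varepsilon)_+\operatorname{sgn}w$. So only \eqref{L1} needs another proof, and the coarea argument of \cite[Section 3]{LM} supplies one, as follows.

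Let $h=|\nabla u\wedge\nabla\tu|/|\nabla u|$, which is the length of the component of $\nabla w$ orthogonal to $\nabla u$. Suppose that $\Gamma\subset\{u=t\}$ is a $C^1$ curve of length at most $L_M$ reaching $\partial\Omega$. Integrating from the boundary, where $w=0$, gives $\sup_\Gamma|w|\le\int_\Gamma h\,dl$, and so
\begin{equation}\label{curve}
\int_\Gamma|w|\,dl\le L_M\int_\Gamma h\,dl.
\end{equation}
If $n=2$, every component of $\{u=t\}\cap\Omega$ is such a curve. Otherwise it would be a Jordan curve, its inside would lie in $\Omega$ because $\partial\Omega$ is connected, and $u$ would have a critical point there. We sum \eqref{curve} over these components. If $n=3$, we sum \eqref{curve} over the components of $\{g_t=r\}$, integrate in $r$, and use the coarea formula for $g_t$. In both cases, for almost every $t$,
\[
\int_{\{u=t\}\cap\Omega}|w|\,d\mathcal H^{n-1}\le K\int_{\{u=t\}\cap\Omega}h\,d\mathcal H^{n-1},
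\]
with $K=L_M$ or $K=L_MC_g/c_g$ respectively. The coarea formula for $u$ now yields $\int_\Omega|w||\nabla u|\,dx\le K\|\nabla u\wedge\nabla\tu\|_1$, which implies \eqref{L1}.
\end{remark}

\end{document}
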